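\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\newcommand{\Ext}{\bigwedge\nolimits}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\hol}{\mathfrak{hol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand*{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title[Short proofs of Tachibana-type theorems]{Short proofs of Tachibana-type theorems for generic and special holonomy}
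\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C20, 53C24, 53C26, 53C55}

\begin{document}

\begin{abstract}
We give short proofs of the rigidity theorems of Petersen and Wink for manifolds with divergence free Weyl tensors, K\"ahler manifolds with divergence free Bochner tensors and quaternion K\"ahler manifolds. One calculation shows in all three cases that the Ricci flat component of the curvature tensor is parallel.

In the K\"ahler case, an argument along a single geodesic then replaces the classification of compact Bochner flat manifolds.
\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this paper is to simplify the proofs of the three main theorems of Petersen-Wink \cite{PW22}. These extend Tachibana's theorem \cite{Tac74} that harmonic curvature and a nonnegative curvature operator force a compact manifold to be locally symmetric.

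All manifolds are connected and without boundary. For real $k\geq 1$, a self-adjoint operator with eigenvalues $\lambda_1\leq\lambda_2\leq\ldots$ is called \emph{$k$-nonnegative} if
\[
\lambda_1+\ldots+\lambda_{\lfloor k\rfloor}+(k-\lfloor k\rfloor)\lambda_{\lfloor k\rfloor+1}\geq 0 .
\]
The condition becomes weaker as $k$ grows.

Tran \cite{Tra17} treated nonnegative curvature operators assuming only that the Weyl tensor $W$ is divergence free. The first theorem also allows some negative eigenvalues.

\begin{maintheorem}\label{ThmA}
A compact Riemannian manifold of dimension $n\geq4$ with $\Div W=0$ and $\frac{n-1}{2}$-nonnegative curvature operator is locally symmetric or conformal to a quotient of the round sphere.
\end{maintheorem}

On a K\"ahler manifold the Bochner tensor $B$ takes the place of $W$. The \emph{K\"ahler curvature operator} is the restriction of the curvature operator to $\mathfrak u(m)$.

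\begin{maintheorem}\label{ThmB}
A compact K\"ahler manifold of real dimension $2m\geq4$ with $\Div B=0$ and $\frac{m+1}{2}$-nonnegative K\"ahler curvature operator is locally symmetric.
\end{maintheorem}

If the holonomy lies in $Sp(m)\cdot Sp(1)$, restriction to $\mathfrak{sp}(m)\oplus\mathfrak{sp}(1)$ gives the \emph{quaternion K\"ahler curvature operator}.

\begin{maintheorem}\label{ThmC}
A compact quaternion K\"ahler manifold of real dimension $4m\geq8$ with $\frac{m+2}{2}$-nonnegative quaternion K\"ahler curvature operator is locally symmetric.
\end{maintheorem}

These statements contain Theorems A--C of \cite{PW22}, where the thresholds are $\lfloor\frac{n-1}{2}\rfloor$, $\lfloor\frac{m+1}{2}\rfloor$ and $\lfloor\frac{m+1}{2}\rfloor$, as well as the weighted versions given there. The bounds $n\geq4$ and $m\geq2$ are left implicit in the first two statements in \cite{PW22}. They are needed because $W$ and $B$ vanish identically in lower dimensions.

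The closest later work is due to Bettiol-Goodman \cite{BG}, who derive the pointwise estimates from highest weights and Freudenthal's formula, and to Li-Petersen \cite{LP26}. For Einstein metrics, Li and Petersen raise all three thresholds by a factor $\frac43$ by means of a finer and longer estimate. In particular, Theorem \ref{ThmC} as stated also follows from \cite{LP26}. Our contribution lies in the proofs.

\vspace{2mm}

Let $T$ denote the Ricci flat component of the curvature tensor $R$. From \cite{PW21a,PW21b} we keep the idea of writing the Bochner term as a weighted sum of eigenvalues, together with the elementary bound on the weights. Both are reproved below. The argument of \cite{PW22} changes in four places.

\begin{enumerate}
\item We integrate $\langle\nabla R,\nabla T\rangle$ by parts. This uses the second Bianchi identity only for $R$, so the corresponding identities for $W$ and $B$, due to Eisenhart and Omachi, are not needed.
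\item The sum of the weights is obtained by interchanging $T$ with the curvature tensor of the model space in a trilinear form. This replaces three separate computations, among them the long one on a Wolf space, and involves no highest weights.
\item If $W$ is parallel, a few lines of linear algebra show that $M$ is locally symmetric or has holonomy algebra $\so(n)$. This takes the place of the theorems of G{\l}odek \cite{Glo71}, Derdzi\'nski-Roter \cite{DR77} and Noronha \cite{Nor93}.
\item If $B$ is parallel, we follow one geodesic from a minimum of the scalar curvature. This takes the place of \cite[Proposition 3.4]{PW22}, Kim's theorem \cite{Kim09} and the classification of compact Bochner flat manifolds, for which see Kamishima \cite{Kam94} and Bryant \cite[Corollary 4.17]{Bry01}.
\end{enumerate}

Beyond basic Riemannian geometry and the standard decompositions of curvature tensors, we quote two classical theorems, those of Cheeger-Gromoll and Kuiper. They enter only in Theorem \ref{ThmA}.

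Section \ref{SecPrelim} shows that $T$ is parallel. Sections \ref{SecWeyl}, \ref{SecBochner} and \ref{SecQK} deduce Theorems \ref{ThmA}, \ref{ThmB} and \ref{ThmC}, respectively.

\section{Preliminaries}\label{SecPrelim}

\subsection{Curvature tensors}
Let $e_1,\ldots,e_n$ be an orthonormal basis of a Euclidean space $(V,g)$. Repeated indices are summed. We declare the $e_a\wedge e_b$, $a<b$, to be orthonormal and identify $\Ext^2V$ with $\so(V)$ by $g(LX,Y)=\langle L,X\wedge Y\rangle$. Each $L\in\so(V)$ acts on tensors as a skew-adjoint derivation,
\[
(L\cdot T)(X_1,\ldots,X_4)=-\sum_{i=1}^4T(X_1,\ldots,LX_i,\ldots,X_4).
\]

Algebraic curvature tensors are required to satisfy the first Bianchi identity. We use the same letter for such a tensor and for the operator on $\Ext^2V$ defined by $\langle S(e_a\wedge e_b),e_i\wedge e_j\rangle=S_{abij}$. Signs are chosen so that the unit sphere has curvature operator $\id$. Thus $\Ric(S)_{bc}=S_{abac}$, and on a manifold the Ricci identity reads
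\[
(\nabla_b\nabla_a-\nabla_a\nabla_b)T=R(e_a\wedge e_b)\cdot T.
\]

For algebraic curvature tensors $S,T,U$ and an orthonormal basis $\{\Xi_\alpha\}$ of $\Ext^2V$ put
\[
\tau(S,T,U)=\sum_\alpha\langle S(\Xi_\alpha)\cdot T,\ \Xi_\alpha\cdot U\rangle .
\]
This does not depend on the basis.

\begin{lemma}\label{LemTau}
The form $\tau$ satisfies
\begin{align}
\tau(S,T,U)&=-4\,\big(S(e_a\wedge e_b)\cdot T\big)_{ajkl}\,U_{bjkl},\label{EqTau}\\
\tau(S,T,U)-\tau(T,S,U)&=4\,\big(\Ric(S)_{bc}T_{cjkl}-\Ric(T)_{bc}S_{cjkl}\big)\,U_{bjkl}.\label{EqSwap}
\end{align}
\end{lemma}

\begin{proof}
If $C$ is an algebraic curvature tensor, the four slots of $U$ contribute equally to $\langle C,L\cdot U\rangle$. Hence
\[
\langle C,(e_a\wedge e_b)\cdot U\rangle=-4\,(C_{ajkl}U_{bjkl}-C_{bjkl}U_{ajkl}).
\]
Taking $C=S(e_a\wedge e_b)\cdot T$ and summing over $a<b$ gives \eqref{EqTau}. Since $S(e_a\wedge e_b)e_i=S_{abic}e_c$, this expands to
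\begin{align*}
\tfrac14\tau(S,T,U)&=\big(S_{abac}T_{cjkl}+S_{abjc}T_{ackl}+2S_{abkc}T_{ajcl}\big)U_{bjkl}\\
&=\big(\Ric(S)_{bc}T_{cjkl}-\tfrac12S_{bjac}T_{ackl}+2S_{abkc}T_{ajcl}\big)U_{bjkl},
\end{align*}
where the second line uses the Bianchi identity $S_{abjc}-S_{ajbc}=-S_{bjac}$. The last two terms are symmetric in $S$ and $T$. To see this, rename $(b,j)\leftrightarrow(k,l)$ in the first of them, and $b\leftrightarrow j$, $k\leftrightarrow l$ in the second. This proves \eqref{EqSwap}.
\end{proof}

The two symmetric terms are the familiar polarization of the quadratic term in Hamilton's evolution equation for the curvature \cite{Ham86}. For $S=\id$ compare B\"ohm-Wilking \cite[Lemma 2.1]{BW08}.

\subsection{The Ricci flat component}\label{SubsecModel}
We treat the three geometries together, with the following notation.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c|c|c|c}
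 & $n$ & $d$ & $\g$ & $\g_0$ & $\kappa$\\ \hline
Riemannian & $n\geq 4$ & $1$ & $\so(n)$ & $\so(n)$ & $n-1$\\
K\"ahler & $2m\geq4$ & $2$ & $\mathfrak u(m)$ & $\mathfrak{su}(m)$ & $m+1$\\
quaternion K\"ahler & $4m\geq8$ & $4$ & $\mathfrak{sp}(m)\oplus\mathfrak{sp}(1)$ & $\mathfrak{sp}(m)$ & $m+2$
\end{tabular}
\end{center}
Both $\g$ and $\g_0$ are parallel subbundles of $\Ext^2TM$. The operator $R$ takes values in $\g$ and therefore vanishes on $\g^\perp$. The orthogonal complement of $\g_0$ in $\g$ is spanned by the local almost complex structures $J_1,\ldots,J_{d-1}$, and these commute with $\g_0$.

The model spaces $S^n$, $\mathbb{CP}^m$ and $\mathbb{HP}^m$ have curvature operator
\[
P(X\wedge Y)=X\wedge Y+\sum_{s=1}^{d-1}\big(J_sX\wedge J_sY+2g(J_sX,Y)J_s\big).
\]
This formula defines a parallel tensor on $M$, which takes values in $\g$ and is annihilated by $\g$. Its sectional curvatures are $1+3\sum_sg(J_sX,Y)^2$ for orthonormal $X,Y$, and $J_sX\wedge J_sY=J_s(X\wedge Y)J_s^{-1}$. Thus
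\begin{equation}\label{EqModel}
\Ric(P)=(n+3d-4)\,g=d\kappa\,g\qquad\text{and}\qquad P|_{\g_0}=d\cdot\id .
\end{equation}

Let $\mathcal W$ be the bundle of Ricci flat algebraic curvature tensors with values in $\g_0$, and let $\pi$ be the orthogonal projection onto $\mathcal W$. Since $\mathcal W$ is parallel and $\g$-invariant, $\pi$ commutes with $\nabla$ and with the action of $\g$. We call $\pi R$ the \emph{Ricci flat component} of $R$. It is the Weyl tensor, the Bochner tensor and the hyper-K\"ahler part of $R$, respectively; see \cite{Bes87,Boc49,Ale68}.

\begin{lemma}\label{LemWeights}
Let $T\in\mathcal W$ and let $\{\Xi_\alpha\}$ be an orthonormal basis of $\g$. Then
\[
|\Xi_\alpha\cdot T|^2\leq8|T|^2\qquad\text{and}\qquad\sum_\alpha|\Xi_\alpha\cdot T|^2=4\kappa|T|^2 .
\]
\end{lemma}

\begin{proof}
As an operator, $L\cdot T=[\ad_L,T]$. The nonzero eigenvalues of $L$ are of the form $\pm\sqrt{-1}\,a_i$ with $\sum a_i^2=|L|^2$. Those of $\ad_L$ are then among $\sqrt{-1}(\pm a_i\pm a_j)$, $i\neq j$, and $\pm\sqrt{-1}\,a_i$. So $\ad_L$ has operator norm at most $\sqrt2|L|$, which gives the inequality.

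The sum is independent of the basis, so we may adapt the basis to $\g_0\subset\g$. We have $J_s\cdot T=0$, because $T$ is self-adjoint with values in $\g_0$ and $J_s$ commutes with $\g_0$. Moreover $\tau(T,P,T)=0$, because the values of $T$ annihilate $P$. Now \eqref{EqModel}, \eqref{EqSwap} and $\Ric(T)=0$ yield
\[
d\sum_\alpha|\Xi_\alpha\cdot T|^2=\tau(P,T,T)=\tau(P,T,T)-\tau(T,P,T)=4d\kappa|T|^2 .\qedhere
\]
\end{proof}

The inequality is taken from \cite[Lemma 2.2]{PW21a}. The three values of the sum are known and are listed in \cite{LP26}, where the constant in \cite[Corollary 4.5]{PW22} is also corrected.

\subsection{The Bochner technique}

\begin{proposition}\label{PropParallel}
In each of the three geometries, let $M$ be compact and let $T=\pi R$. If $\Div T=0$ and $R|_{\g}$ is $\frac\kappa2$-nonnegative, then $\nabla T=0$.
\end{proposition}

\begin{proof}
Since $\nabla T=\pi(\nabla R)$, the second Bianchi identity $\nabla_bR_{ajkl}=\nabla_aR_{bjkl}+\nabla_jR_{abkl}$ gives
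\[
|\nabla T|^2=\nabla_bR_{ajkl}\,\nabla_bT_{ajkl}=2\,\nabla_aR_{bjkl}\,\nabla_bT_{ajkl}.
\]
Integrate by parts and use $\nabla_aT_{ajkl}=0$, the Ricci identity and \eqref{EqTau}:
\begin{equation}\label{EqIntegral}
\int_M|\nabla T|^2=2\int_MR_{bjkl}\,(\nabla_b\nabla_a-\nabla_a\nabla_b)T_{ajkl}=-\frac12\int_M\tau(R,T,R).
\end{equation}

At a given point, let $\{\Xi_\alpha\}$ be an orthonormal eigenbasis of $R|_\g$ with eigenvalues $\lambda_1\leq\lambda_2\leq\ldots$, and put $w_\alpha=|\Xi_\alpha\cdot T|^2$. As $\Xi_\alpha\cdot T=\pi(\Xi_\alpha\cdot R)$, we have $\tau(R,T,R)=\sum\lambda_\alpha w_\alpha$.

It remains to apply the weight principle of \cite{PW21a,PW21b}. Set $C=8|T|^2$, $k=\frac\kappa2$ and $\ell=\lfloor k\rfloor$. By lemma \ref{LemWeights}, $0\leq w_\alpha\leq C$ and $\sum w_\alpha=kC$. Therefore
\begin{align*}
\sum_\alpha\lambda_\alpha w_\alpha&=kC\lambda_{\ell+1}+\sum_\alpha(\lambda_\alpha-\lambda_{\ell+1})w_\alpha\\
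&\geq kC\lambda_{\ell+1}+C\sum_{\alpha\leq\ell}(\lambda_\alpha-\lambda_{\ell+1})
=C\big(\lambda_1+\ldots+\lambda_\ell+(k-\ell)\lambda_{\ell+1}\big)\geq0,
\end{align*}
and \eqref{EqIntegral} forces $\nabla T=0$.
\end{proof}

\section{Manifolds with parallel Weyl tensors}\label{SecWeyl}

Let $A=\frac1{n-2}\big(\Ric-\frac{\scal}{2(n-1)}\id\big)$ be the Schouten tensor. Then
\[
R(X\wedge Y)=W(X\wedge Y)+AX\wedge Y+X\wedge AY,
\]
and the contracted second Bianchi identity takes the standard form
\[
(\Div W)(Z,X,Y)=(n-3)\,g\big((\nabla_XA)Y-(\nabla_YA)X,Z\big).
\]

The next statement is a version of the theorem of Derdzi\'nski-Roter \cite{DR77}.

\begin{proposition}\label{PropWeyl}
Let $n\geq4$. If $\nabla W=0$ and the holonomy algebra $\hol$ is not $\so(n)$, then $\nabla R=0$.
\end{proposition}

\begin{proof}
Fix a point and put $S(Z,X)=(\nabla_ZA)X$. This bilinear map is symmetric because $\Div W=0$. Given $Z$, choose an orthonormal eigenbasis $e_i$ of $\nabla_ZA$, with eigenvalues $a_i$. The operator $R$ takes values in the parallel bundle $\hol$, and hence so does $\nabla_ZR$. Thus for all $i\neq j$
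\[
(a_i+a_j)\,e_i\wedge e_j=(\nabla_ZR)(e_i\wedge e_j)\in\hol .
\]
After relabeling, $e_1\wedge e_2\notin\hol$, so $a_1=-a_2$. For $i\geq3$, the elements $e_1\wedge e_i$ and $e_2\wedge e_i$ cannot both lie in $\hol$, as their bracket is $\pm e_1\wedge e_2$. So all $a_i$ have the same absolute value $c(Z)$, that is, $|S(Z,X)|=c(Z)|X|$. Since $S$ is symmetric, $|S(Z,X)|=c\,|Z||X|$ for some number $c$.

If $X,Y$ are orthonormal, then $S(X,X)$ and $S(Y,Y)$ have length $c$, while their difference $S(X+Y,X-Y)$ has length $2c$. Hence $S(X,X)=-S(Y,Y)$. Applying this to the three pairs in an orthonormal triple gives $c=0$. Thus $\nabla A=0$ and $\nabla R=0$.
\end{proof}

We will use two classical results. By Cheeger-Gromoll \cite{CG71}, the universal cover of a compact manifold with $\Ric\geq0$ is isometric to $N\times\mathbb R^q$ with $N$ compact. By Kuiper \cite{Kui49}, a compact, simply connected, locally conformally flat manifold of dimension $n\geq3$ is conformal to the round $S^n$.

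\begin{proof}[Proof of Theorem \ref{ThmA}]
Proposition \ref{PropParallel} gives $\nabla W=0$. By proposition \ref{PropWeyl} we may assume that $\hol=\so(n)$. Then $\so(n)$ annihilates $W$, so $W=0$ by lemma \ref{LemWeights} and $M$ is locally conformally flat. Furthermore, for every orthonormal basis,
\[
\Ric(e_1,e_1)=\sum_{j=2}^n\langle R(e_1\wedge e_j),e_1\wedge e_j\rangle\geq\lambda_1+\ldots+\lambda_{n-1}\geq0 .
\]
The holonomy rules out a Euclidean factor. Hence the universal cover is compact, and therefore conformal to $S^n$. The deck group becomes a finite group of M\"obius transformations. Such a group fixes a point of hyperbolic $(n+1)$-space and is thus conjugate to a subgroup of $O(n+1)$.
\end{proof}

\section{K\"ahler manifolds with parallel Bochner tensors}\label{SecBochner}

Let $(M,g,J)$ be K\"ahler of complex dimension $m\geq2$. Put $f=\frac{\scal}{2(m+1)}$, and on the unit tangent bundle consider the functions
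\[
H(X)=R(X,JX,X,JX)\qquad\text{and}\qquad F(X)=\Ric(X,X)-2f .
\]
In a unitary frame $Z_i=\frac1{\sqrt2}(e_i-\sqrt{-1}Je_i)$ write $r_{i\bar j}=\Ric(Z_i,\bar Z_j)$ and $R_{i\bar jk\bar l}=R(Z_i,\bar Z_j,\bar Z_l,Z_k)$, and likewise for $B$. Then $R_{i\bar jk\bar k}=r_{i\bar j}$, $r_{i\bar i}=(m+1)f$ and $R_{1\bar11\bar1}=H(e_1)$. The Bochner tensor is given by
\begin{equation}\label{EqBochnerTensor}
(m+2)(R-B)_{i\bar jk\bar l}=r_{i\bar j}\delta_{kl}+r_{i\bar l}\delta_{kj}+r_{k\bar j}\delta_{il}+r_{k\bar l}\delta_{ij}-f(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj}).
\end{equation}

Identity \eqref{EqNablaRic} below, the Killing field and the first integral $F$ are known from the theory of Hamiltonian $2$-forms; see Matsumoto-Tanno \cite{MT73} and Apostolov-Calderbank-Gauduchon \cite{ACG06}. We include their derivation.

\begin{lemma}\label{LemKaehler}
Suppose that $\nabla B=0$.
\begin{enumerate}
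\item If $f$ is constant, then $\nabla R=0$.
\item $K=J\nabla f$ is a Killing field, and $\nabla K=J\circ\Hess f$ commutes with $J$.
\item $F$ is invariant under the geodesic flow. A unit vector $X$ is a critical point of $F$ if and only if it is an eigenvector of $\Ric$ and $\nabla f\in\operatorname{span}\{X,JX\}$.
\item $H-\frac6{m+2}f$ is invariant under the geodesic flow.
\end{enumerate}
\end{lemma}

\begin{proof}
The second Bianchi identity gives $\nabla_lR_{i\bar jk\bar l}=\nabla_kr_{i\bar j}=\nabla_ir_{k\bar j}$ and $\nabla_lr_{i\bar l}=(m+1)f_i$. Applying $\nabla_l$ to \eqref{EqBochnerTensor} and summing over $l$, we get
$(m+2)\nabla_kr_{i\bar j}=2\nabla_kr_{i\bar j}+m(f_k\delta_{ij}+f_i\delta_{kj})$, that is,
\begin{equation}\label{EqNablaRic}
\nabla_kr_{i\bar j}=f_k\delta_{ij}+f_i\delta_{kj}.
\end{equation}
Together with \eqref{EqBochnerTensor} this proves (a).

Since $R(Z_k\wedge Z_l)=0$, the expression $\nabla_l\nabla_kr_{i\bar j}=f_{kl}\delta_{ij}+f_{il}\delta_{kj}$ is symmetric in $k$ and $l$. Choosing $j=k\neq l$ gives $f_{il}=0$. So $\Hess f$ commutes with $J$, which is (b).

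The vertical derivative of $F$ vanishes exactly at the eigenvectors of $\Ric$. At $X=e_1$, its horizontal derivative in the direction $Z_k$ is $\nabla_kr_{1\bar1}-2f_k$. By \eqref{EqNablaRic} this is $0$ for $k=1$ and $-f_k$ for $k\geq2$. This proves (c).

Finally, \eqref{EqBochnerTensor} gives $H(X)=B(X,JX,X,JX)+\frac{4}{m+2}F(X)+\frac6{m+2}f$. The first two terms are constant along geodesics, and (d) follows.
\end{proof}

\begin{proposition}\label{PropBochner}
A compact K\"ahler manifold of complex dimension $m\geq2$ with $\nabla B=0$ is locally symmetric.
\end{proposition}

\begin{proof}
By lemma \ref{LemKaehler}(a) it suffices to show that $f$ is constant. Suppose that it is not, and let $p$ be a minimum point of $f$. The Killing field $K$ is nontrivial and vanishes at $p$, so $\nabla K\neq0$ at $p$. Hence $\Hess f$ has positive trace at $p$, and there is a unit eigenvector $X\in T_pM$ of $\Ric$ with $\Hess f(X,X)>0$. Let $\gamma$ be the geodesic with $\dot\gamma(0)=X$ and put $u=f\circ\gamma$. Then $u'(0)=0$ and $u''(0)>0$.

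By (c), $X$ is a critical point of $F$. The geodesic flow preserves $F$ and hence its critical set. Thus $\nabla f\in\operatorname{span}\{\dot\gamma,J\dot\gamma\}$ along $\gamma$. Since $K$ is Killing, $g(K,\dot\gamma)$ is constant, and it vanishes at $t=0$. Therefore
\[
K=u'J\dot\gamma\quad\text{along }\gamma .
\]
Write $h=H(\dot\gamma)$. The Jacobi equation for $K$ gives $u'''=-hu'$, and (d) gives $h'=\frac6{m+2}u'$. Consequently
\[
E=(u'')^2+h\,(u')^2\qquad\text{satisfies}\qquad E'=\tfrac6{m+2}(u')^3 .
\]
Let $(0,t_1)$ be the maximal interval on which $u'>0$. On it, $E$ increases strictly from the value $u''(0)^2>0$.

If $t_1=\infty$, then the bounded increasing function $u$ has a limit. By compactness, $h$ and $u'''=-hu'$ are bounded, so Taylor's formula shows that $u'$ and $u''$ tend to zero. Then $E\to0$, which is impossible. Hence $t_1<\infty$, $u'(t_1)=0$ and
\[
|u''(t_1)|>u''(0)>0 .
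\]

Let $\psi_s$ be the flow of $K$. For $t\in\{0,t_1\}$ it fixes $\gamma(t)$, and its differential there is $\exp(s\nabla K)$. As $\nabla_{\dot\gamma}K=u''J\dot\gamma$ and $\nabla K$ commutes with $J$, this differential rotates the plane $\operatorname{span}\{\dot\gamma(t),J\dot\gamma(t)\}$ through the angle $s\,u''(t)$. Take $s=2\pi/|u''(t_1)|$. The isometry $\psi_s$ fixes $\dot\gamma(t_1)$, so it fixes $\gamma$ pointwise. But it rotates $\dot\gamma(0)$ through the angle $s\,u''(0)\in(0,2\pi)$, a contradiction.
\end{proof}

\begin{remark}
The flow of $K$ turns $\gamma|_{[0,t_1]}$ into a sphere of revolution with Gauss curvature $h$. The comparison of $E(0)$ and $E(t_1)$ is the Kazdan-Warner obstruction \cite{KW74} for this sphere. Some use of smoothness at the poles cannot be avoided, since weighted projective spaces carry Bochner flat orbifold metrics that are not locally symmetric \cite{Bry01}.
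\end{remark}

\begin{proof}[Proof of Theorem \ref{ThmB}]
Proposition \ref{PropParallel} gives $\nabla B=0$, so proposition \ref{PropBochner} applies.
\end{proof}

\section{Quaternion K\"ahler manifolds}\label{SecQK}

A quaternion K\"ahler manifold of real dimension $4m\geq8$ is Einstein, and its curvature tensor is $R=cP+T$, where $c$ is a constant and $T=\pi R$. This is the standard decomposition of Alekseevskii \cite{Ale68}; see also Salamon \cite{Sal82}.

\begin{proof}[Proof of Theorem \ref{ThmC}]
Since $P$ is parallel, $\nabla R=\nabla T$. In particular $\Div T=\Div R$, which vanishes because the metric is Einstein. Proposition \ref{PropParallel} with $\kappa=m+2$ now gives $\nabla R=0$.
\end{proof}

\end{document}
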